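\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,total={160mm,240mm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)},ref=\arabic*}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Kind}{K_3^{\mathrm{ind}}}

\title{A short proof of the torsion theorem for modular Nahm sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

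\begin{document}
\maketitle

\begin{abstract}
  If a Nahm sum is modular, then the element of the Bloch group attached to it is torsion.
  This was proved by Calegari, Garoufalidis, and Zagier for symmetric matrices, and by Mizuno for symmetrizable matrices.
  We give a short proof of the general case.
  The asymptotic expansion at roots of unity is replaced by the limit of a single ratio, which is computed by a Riemann sum.
  The Calegari--Garoufalidis--Zagier map and its injectivity are replaced by an explicit division by $p$ in the Bloch group, followed by Galois descent.
\end{abstract}

\section{Introduction}
Write $(x;q)_n \coloneqq \prod_{j=0}^{n-1}(1-q^jx)$.
By the Rogers--Ramanujan identities, the two series
\begin{equation*}
  \sum_{n\geq0}\frac{q^{n^2-1/60}}{(q;q)_n},\qquad
  \sum_{n\geq0}\frac{q^{n^2+n+11/60}}{(q;q)_n}
\end{equation*}
are modular functions of $\tau$, where $q=e^{2\pi\ii\tau}$.
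They are the first examples of \emph{Nahm sums}
\begin{equation}\label{eq:nahm sum}
  f_{A,b,c,d}(q)\coloneqq\sum_{n\in\mathbb{N}^N}
  \frac{q^{\frac12 n^\T ADn+n^\T b+c}}{(q^{d_1};q^{d_1})_{n_1}\cdots(q^{d_N};q^{d_N})_{n_N}}.
\end{equation}
Here $\mathbb{N}=\mathbb{Z}_{\geq0}$, $A\in\mathbb{Q}^{N\times N}$, $b\in\mathbb{Q}^N$, $c\in\mathbb{Q}$, $d\in\mathbb{Z}_{>0}^N$, and $D=\diag(d_1,\dots,d_N)$.
The matrix $AD$ is assumed to be symmetric and positive definite.
Nahm \cite{Nahm} studied the symmetric case $D=I$, and predicted that modularity is governed by torsion in the Bloch group.
The link is \emph{Nahm's equation}
\begin{equation}\label{eq:nahm equation}
  1-z_i=\prod_{j=1}^N z_j^{A_{ij}}\qquad(i=1,\dots,N),
\end{equation}
whose unique solution in $(0,1)^N$ defines an element $\xi_{A,d}=\sum_i d_i^{-1}[z_i]$ of the rational Bloch group of a number field $F$.
We refer to \cite{Zagier,VZ} for the conjecture and for counterexamples to its strong form.

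One direction is a theorem: \emph{if $f_{A,b,c,d}$ is modular, then $\xi_{A,d}$ is torsion.}
It is due to Calegari, Garoufalidis, and Zagier \cite[Theorem 7.5]{CGZ} for $D=I$, and to Mizuno \cite[Theorem 3.3]{Mizuno} in general.
It is used in recent work on the classification of modular Nahm sums, for example in \cite{HB1,HB2}.
The proofs in \cite{CGZ} and \cite{Mizuno}, which are the only ones we know, have the same three ingredients.
The first is the asymptotic expansion of the Nahm sum at roots of unity (\cite{GZ}, \cite[Theorem 2.1]{Mizuno}).
It is obtained by Poisson summation, and involves Gaussian integrals, Gauss sums, and Dedekind sums.
The second is a computation of the Galois action on its constant term \cite[Proposition 3.2 and Appendix A]{Mizuno}.
The third is the main theorem of \cite{CGZ}: the cyclic quantum dilogarithm defines a map $R_\zeta$ on $B(F)/mB(F)$, which is injective for suitable $m$.
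That theorem needs a five-term relation for the cyclic quantum dilogarithm, and a comparison with a Chern class by reduction to finite fields; see also \cite{Hutchinson}.

The aim of this paper is to prove the theorem, for all symmetrizable matrices, without these three ingredients.
In Section \ref{section:limits} we let $q$ tend to a root of unity of prime order $p$, and compare the term of index $pn+k$ at $q$ with the term of index $n$ at $q^{p^2}$.
The singular factors cancel exactly, so the ratio of the two Nahm sums has a limit that is easy to find (Proposition \ref{prop:ratio}).
In Section \ref{section:bloch} we see that modularity makes this limit a root of unity, so that a product of cyclic quantum dilogarithms is a $p$th power in a Kummer extension $H$ of $F$.
This is just what is needed for the distribution relation to divide a fixed multiple of $\xi_{A,d}$ by $p$ inside $B(H)$.
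Complex conjugation brings the divisibility down to $F$ (Lemma \ref{lem:descent}), and the result follows (Theorem \ref{thm:main}).
Apart from standard properties of the dilogarithm, we quote only the classical structure theorems on $K_3$ of a number field, stated in Theorem \ref{thm:K3}.
They are deep, but they say nothing about Nahm sums or cyclic dilogarithms, and the earlier proofs also rest on this structure theory.

Several ideas are borrowed.
The plan of comparing two equivalent cusps, extracting a $p$th power, and concluding by finite generation is that of \cite{CGZ}.
Localizing the sum near its largest term, and splitting it into residue classes, are as in \cite{Zagier,VZ,GZ}.
Dividing by means of the distribution relation goes back to Dupont and Sah \cite{DS}, who worked over algebraically closed fields.

\section{Radial limits of Nahm sums}
\label{section:limits}
Fix a quadruple $Q=(A,b,c,d)$ as in \eqref{eq:nahm sum}, and put $Q(n)=\frac12n^\T ADn+n^\T b+c$.
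Let $\e(x)=e^{2\pi\ii x}$ and $q^\lambda=\e(\lambda\tau)$ for $\lambda\in\mathbb{Q}$.
We regard \eqref{eq:nahm sum} as a holomorphic function on the upper half-plane, and write it as
\begin{equation*}
  \tilde f(\tau)=\sum_{n\in\mathbb{N}^N}a_n(\tau),\qquad
  a_n(\tau)=\frac{q^{Q(n)}}{\prod_{i}(q^{d_i};q^{d_i})_{n_i}}.
\end{equation*}
We also fix any positive integer $\delta$ such that all $\delta A_{ij}$ and $\delta b_i/d_i$ are integers.

\subsection{Limits at $q=1$}
For $u\in[0,\infty)^N$, let
\begin{equation*}
  W(u)=-\frac12u^\T ADu+\sum_{i=1}^N\int_0^{u_i}\phi_i(v)\,dv,\qquad
  \phi_i(v)=-\log(1-e^{-d_iv}).
\end{equation*}
Each $\phi_i$ is positive, decreasing, and integrable on $(0,\infty)$, and tends to $+\infty$ at $0$.
Hence $W$ is strictly concave, it attains its maximum at an interior point $u^*$, and
\begin{equation}\label{eq:concave}
  W(u)\leq W(u^*)-\kappa\lvert u-u^*\rvert^2,
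\end{equation}
where $2\kappa>0$ is the least eigenvalue of $AD$.
In the variables $z_i=e^{-d_iu_i}$, the equation $\nabla W=0$ is \eqref{eq:nahm equation}.
From now on $z_i=e^{-d_iu_i^*}$ denotes its unique solution in $(0,1)^N$, and $y_i=z_i^{1/\delta}>0$.
The Hessian of $W$ at $u^*$ is invertible, so $(y_i)_i$ is an isolated complex solution of the equations $1-y_i^\delta=\prod_jy_j^{\delta A_{ij}}$.
Therefore
\begin{equation*}
  F\coloneqq\mathbb{Q}(y_1,\dots,y_N)\subset\mathbb{R}
\end{equation*}
is a number field.

For $\eps>0$, let $\tau_\eps=\ii\eps/2\pi$, which corresponds to $q=e^{-\eps}$.
The numbers $\mu_n\coloneqq a_n(\tau_\eps)/\tilde f(\tau_\eps)$ are positive and have sum $1$.
They concentrate where $\eps n$ is close to $u^*$.

\begin{lemma}\label{lem:concentration}
  Let $\Psi\colon[0,\infty)^N\to\mathbb{C}$ be continuous, with $\lvert\Psi(u)\rvert\leq Ce^{C\lvert u\rvert}$ for some $C>0$.
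  Then $\sum_n\mu_n\Psi(\eps n)\to\Psi(u^*)$ as $\eps\to0$.
  Moreover, $\log\tilde f(\tau_\eps)=O(1/\eps)$.
\end{lemma}
\begin{proof}
  Since $\phi_i$ is positive and decreasing, $\eps\sum_{j=1}^{n_i}\phi_i(\eps j)$ differs from $\int_0^{\eps n_i}\phi_i$ by at most $\int_0^\eps\phi_i$.
  Thus
  \begin{equation}\label{eq:size}
    \eps\log a_n(\tau_\eps)=W(\eps n)+o(1)\,(1+\lvert\eps n\rvert)
  \end{equation}
  uniformly in $n$.
  Taking $n$ nearest to $u^*/\eps$ gives $\eps\log\tilde f(\tau_\eps)\geq W(u^*)-o(1)$.
  Fix $\rho>0$ and put $r_n=\lvert\eps n-u^*\rvert$.
  By \eqref{eq:concave} and \eqref{eq:size}, for small $\eps$ and all $n$ with $r_n\geq\rho$ we have
  \begin{equation*}
    \mu_ne^{C\lvert\eps n\rvert}\leq e^{-\kappa r_n^2/2\eps}\leq e^{-\kappa\rho^2/4\eps}\,e^{-\kappa r_n^2/4\eps}.
  \end{equation*}
  The sum of the last factor over all $n$ is $O(\eps^{-N/2})$.
  So the terms with $r_n\geq\rho$ contribute $o(1)$ to both $\sum\mu_n$ and $\sum\mu_n\Psi(\eps n)$.
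  As $\rho$ is arbitrary and $\Psi$ is continuous, the first claim follows.
  The second follows because the remaining terms of $\tilde f(\tau_\eps)$ are $O(\eps^{-N})$ in number, and each is $e^{O(1/\eps)}$ by \eqref{eq:size}.
\end{proof}

\subsection{Limits at roots of unity}
Let $p$ be a prime and $\zeta$ a primitive $p$th root of unity.
The \emph{cyclic quantum dilogarithm} is $D_\zeta(x)=\prod_{r=1}^{p-1}(1-\zeta^rx)^r$.
For $0\leq x\leq1$, the numbers $1-\zeta^rx$ in this product have positive real part.
Using principal branches, we put
\begin{equation*}
  \Delta_\zeta(x)=\prod_{r=1}^{p-1}\frac{(1-\zeta^rx)^{r/p}}{(1-\zeta^r)^{r/p}},
  \qquad\text{so that}\qquad
  \Delta_\zeta(x)^p=\frac{D_\zeta(x)}{D_\zeta(1)}.
\end{equation*}

\begin{lemma}\label{lem:pochhammer}
  Let $q=\zeta^{-1}e^{-s}$ with $s>0$. As $s\to0$, we have, uniformly in $n\in\mathbb{N}$,
  \begin{equation*}
    \frac{(q^{p^2};q^{p^2})_n}{(q;q)_{pn}}=\Delta_\zeta(e^{-pns})\,(1+O(s)).
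  \end{equation*}
\end{lemma}
\begin{proof}
  For $j=1,\dots,n$, we compare
  \begin{equation*}
    1-q^{p^2j}=\prod_{r=0}^{p-1}(1-\zeta^re^{-pjs})
    \qquad\text{with}\qquad
    \prod_{r=0}^{p-1}(1-q^{pj-r})=\prod_{r=0}^{p-1}(1-\zeta^re^{-(pj-r)s}).
  \end{equation*}
  The factors with $r=0$ are equal.
  For $1\leq r<p$, the function $\ell_r(v)=\log(1-\zeta^re^{-v})$ is smooth on $[0,\infty)$, and $\ell_r''$ is integrable.
  On the interval $I_j=[pjs-ps,\,pjs]$, any two values of $\ell_r'$ differ by at most $\int_{I_j}\lvert\ell_r''\rvert$. Hence
  \begin{equation*}
    \ell_r(pjs)-\ell_r(pjs-rs)
    =\frac rp\bigl(\ell_r(pjs)-\ell_r(pjs-ps)\bigr)+O\Bigl(s\int_{I_j}\lvert\ell_r''\rvert\Bigr).
  \end{equation*}
  The sum over $j$ telescopes to $\frac rp(\ell_r(pns)-\ell_r(0))+O(s)$.
  Now sum over $r$ and exponentiate.
\end{proof}

Let $\theta_i=z_i^{1/p}$ and $w_i=y_i^{1/p}$ be the positive roots, so that $\theta_i=w_i^\delta$, and let
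\begin{equation}\label{eq:H}
  H\coloneqq F(\e(1/p),w_1,\dots,w_N).
\end{equation}

\begin{proposition}\label{prop:ratio}
  Let $M$ be a positive integer such that the polynomial $MQ(n)$ has integer coefficients, and suppose that $p\nmid Md_1\cdots d_N$.
  Put $\zeta=\e(-M/p)$ and $\zeta_i=\zeta^{d_i}$.
  Then there is $S\in H$ such that
  \begin{equation}\label{eq:ratio}
    \lim_{\eps\to0}\frac{\tilde f(M/p+\tau_\eps/p^2)}{\tilde f(\tau_\eps)}=S\prod_{i=1}^N\Delta_{\zeta_i}(\theta_i).
  \end{equation}
\end{proposition}
\begin{proof}
  Let $\tau=M/p+\tau_\eps/p^2$, so that $q_i\coloneqq q^{d_i}=\zeta_i^{-1}e^{-d_i\eps/p^2}$ and $q_i^{p^2}=e^{-d_i\eps}$.
  Write the summation index in the numerator as $pn+k$, with $n\in\mathbb{N}^N$ and $k\in\{0,\dots,p-1\}^N$.
  Put $x_i=q_i^{pn_i}=e^{-d_i\eps n_i/p}$.
  We have $MQ(pn+k)\equiv MQ(k)\bmod p$ and
  \begin{equation*}
    Q(pn+k)=p^2Q(n)+p\,k^\T ADn-p(p-1)\,n^\T b+Q(k)-p^2c.
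  \end{equation*}
  This gives the first of the following two estimates, both uniform in $n$:
  \begin{align*}
    q^{Q(pn+k)}&=\zeta^{-MQ(k)}e^{-\eps Q(n)}\prod_{i=1}^Nx_i^{(k^\T A)_i-(p-1)b_i/d_i}\cdot(1+O(\eps)),\\
    (q_i;q_i)_{pn_i+k_i}&=(q_i;q_i)_{pn_i}\,(\zeta_i^{-1}x_i;\zeta_i^{-1})_{k_i}\cdot(1+O(\eps)).
  \end{align*}
  The second holds because $1-\zeta_i^{-j}x$ is bounded away from $0$ for $0<j<p$ and $0\leq x\leq1$.
  Together with Lemma \ref{lem:pochhammer}, they yield $a_{pn+k}(\tau)=a_n(\tau_\eps)\Psi_k(\eps n)(1+O(\eps))$, where
  \begin{equation*}
    \Psi_k(u)=\zeta^{-MQ(k)}\prod_{i=1}^N
    \frac{x_i^{(k^\T A)_i-(p-1)b_i/d_i}}{(\zeta_i^{-1}x_i;\zeta_i^{-1})_{k_i}}\,\Delta_{\zeta_i}(x_i),
    \qquad x_i=e^{-d_iu_i/p}.
  \end{equation*}
  Lemma \ref{lem:concentration} applies to $\Psi_k$, and also to $\lvert\Psi_k\rvert$, which controls the error.
  So the limit exists and equals $\sum_k\Psi_k(u^*)$.
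  At $u^*$ we have $x_i=\theta_i$, and the powers of $\theta_i$ that occur are integer powers of $w_i$ by the choice of $\delta$.
  Thus each $\Psi_k(u^*)$ is $\prod_i\Delta_{\zeta_i}(\theta_i)$ times an element of $H$.
\end{proof}

\section{Nahm sums and divisibility in Bloch groups}
\label{section:bloch}
\subsection{Bloch groups}
Let $E$ be a number field, and let $\wedge^2E^\times$ be the quotient of $E^\times\otimes E^\times$ by the elements $x\otimes y+y\otimes x$.
The \emph{Bloch group} $B(E)$ is the kernel of
\begin{equation*}
  \partial\colon\mathbb{Z}[E\setminus\{0,1\}]\to\wedge^2E^\times,\qquad[x]\mapsto x\wedge(1-x),
\end{equation*}
modulo the five-term relations
\begin{equation*}
  [x]-[y]+\Bigl[\frac yx\Bigr]-\Bigl[\frac{1-x^{-1}}{1-y^{-1}}\Bigr]+\Bigl[\frac{1-x}{1-y}\Bigr]\qquad(x\neq y).
\end{equation*}
This is Suslin's definition.
The variant used in \cite{CGZ,Mizuno} differs from it only by $2$-torsion \cite[Section 2.1]{CGZ}, which does not affect whether an element is torsion.
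We write $\overline B(E)$ for $B(E)$ modulo torsion.

The \emph{Bloch--Wigner dilogarithm} $\mathcal{D}(x)=\im\Li_2(x)+\arg(1-x)\log\lvert x\rvert$ is a continuous function on $\mathbb{C}$ that vanishes at $0$ and $1$.
It satisfies the five-term relation and the \emph{distribution relation}
\begin{equation}\label{eq:distribution}
  \mathcal{D}(x^p)=p\sum_{\omega^p=1}\mathcal{D}(\omega x);
\end{equation}
see \cite{Bloch,Zagier}.
Let $\Kind(E)$ be the quotient of $K_3(E)$ by the image of Milnor's $K_3$.
We use the following classical results.

\begin{theorem}\label{thm:K3}
  Let $E$ be a number field.
  \begin{enumerate}
    \item\label{item:suslin} \textup{(Suslin \cite[Theorem 5.2]{Suslin}, Quillen \cite{Quillen}; see \cite[Section VI.5]{Weibel}.)}
    There is a natural surjection $\Kind(E)\to B(E)$ with finite kernel, and both groups are finitely generated.
    \item\label{item:borel} \textup{(Borel \cite{Borel}, Bloch \cite{Bloch}; see \cite{Zagier}.)}
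    An element $\beta\in B(E)$ is torsion if $\mathcal{D}(\sigma\beta)=0$ for all embeddings $\sigma\colon E\to\mathbb{C}$.
    \item\label{item:descent} \textup{(Levine \cite{Levine}, Merkurjev--Suslin \cite{MS}.)}
    If $E/E_0$ is Galois with group $G$, then $\Kind(E_0)\to\Kind(E)^G$ is an isomorphism.
    The torsion subgroup of $\Kind(E)$ is isomorphic to $H^0(E,\mathbb{Q}/\mathbb{Z}(2))$ as a $G$-module.
  \end{enumerate}
\end{theorem}

The Galois action on $\mathbb{Q}/\mathbb{Z}(2)$ is by the square of the cyclotomic character.
In particular, complex conjugation acts trivially on it.

\begin{lemma}\label{lem:descent}
  Let $p$ be an odd prime, and let $H$ be as in \eqref{eq:H}.
  If an element of $\overline B(F)$ becomes divisible by $p$ in $\overline B(H)$, then it is divisible by $p$ in $\overline B(F)$.
\end{lemma}
\begin{proof}
  The extension $H/F$ is Galois, and its group $G$ contains the complex conjugation $\iota$ because $F$ is real.
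  Let $G_0$ be the normal subgroup generated by $\iota$.
  An element $v\in\Gal(H/F(\e(1/p)))$ multiplies each of the real numbers $w_i$ by a $p$th root of unity, so $v^p=1$ and $\iota v^{-1}\iota=v$.
  Then $v^2=(v\iota v^{-1})\iota\in G_0$, and hence $v\in G_0$.
  Therefore the index $m=[G:G_0]$ divides $p-1$.

  Let $K=\Kind(H)$, and let $T$ be its torsion subgroup.
  By Theorem \ref{thm:K3}\,(\ref{item:suslin}) and (\ref{item:descent}), the given element lifts to some $\alpha\in\Kind(F)=K^G$, and $\alpha\equiv p\beta\bmod T$ for some $\beta\in K$.
  As $K/T$ is torsion-free, $\sigma\beta-\beta\in T$ for all $\sigma\in G$.
  If $\sigma$ is conjugate to $\iota$, then $\sigma^2=1$ and $\sigma$ acts trivially on $T$, so
  \begin{equation*}
    \sigma\beta-\beta=\sigma(\sigma\beta-\beta)=\beta-\sigma\beta.
  \end{equation*}
  Thus $2\beta$ is fixed by $G_0$.
  The element $\beta'=\sum_{\sigma\in G/G_0}\sigma(2\beta)$ lies in $K^G=\Kind(F)$, and $p\beta'-2m\alpha$ is torsion.
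  Since $2m$ is prime to $p$, the lemma follows.
\end{proof}

\subsection{The torsion theorem for symmetrizable matrices}
Let $M$ be a positive integer divisible by $2d_1,\dots,2d_N$, and consider
\begin{equation*}
  M\xi_{A,d}=\sum_{i=1}^N\frac M{d_i}[z_i].
\end{equation*}
The matrix $C_{ij}=M\delta^2A_{ij}/d_i$ has even integer entries, and it is symmetric because $AD$ is.
By \eqref{eq:nahm equation}, we get
\begin{equation}\label{eq:cycle}
  \sum_i\frac M{d_i}\,z_i\wedge(1-z_i)=\sum_{i,j}C_{ij}\,y_i\wedge y_j=0,\qquad
  \sum_i\frac M{d_i}\,\theta_i\wedge(1-z_i)=p\sum_{i,j}C_{ij}\,w_i\wedge w_j=0
\end{equation}
in $\wedge^2F^\times$ and $\wedge^2H^\times$, respectively.
The first equation says that $M\xi_{A,d}\in B(F)$.
We call $\xi_{A,d}$ \emph{torsion} if $M\xi_{A,d}$ is torsion; this does not depend on $M$.
As in \cite{CGZ,Mizuno}, we call the Nahm sum \emph{modular} if $\tilde f$ is invariant under a subgroup of finite index in $\SL(2,\mathbb{Z})$.
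The subgroup need not be a congruence subgroup, and no condition is imposed at the cusps.

\begin{proposition}\label{prop:modular}
  In the setting of Proposition \ref{prop:ratio}, suppose that $\tilde f$ is invariant under
  $\begin{bsmallmatrix}1&0\\M&1\end{bsmallmatrix}$ and that $p\equiv1\bmod M^2$.
  Then $\Delta\coloneqq\prod_i\Delta_{\zeta_i}(\theta_i)$ belongs to $H^\times$.
\end{proposition}
\begin{proof}
  The function $g(\tau)=\tilde f(-1/\tau)$ is holomorphic, is not identically zero, and has period $M$.
  Since $\lvert1-q^j\rvert\geq1-\lvert q\rvert^j$, we have $\lvert\tilde f(\tau)\rvert\leq\tilde f(\ii\im\tau)$.
  If $\tau=x+\ii y$ with $0\leq x\leq M\leq y$, then $1/(2y)\leq\im(-1/\tau)\leq1/y$.
  So Lemma \ref{lem:concentration} gives $\lvert g(\tau)\rvert\leq e^{O(y)}$ as $y\to\infty$.
  The Fourier series of $g$ therefore has a first nonzero term:
  $g(\tau)\sim c_0\,\e(j\tau/M)$ as $\im\tau\to\infty$, for some $j\in\mathbb{Z}$ and $c_0\neq0$.

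  Write $p=1+M^2l$.
  The function $\tilde f$ also has period $M$, because $MQ(n)\in\mathbb{Z}$. Hence it is invariant under
  \begin{equation*}
    \gamma=\begin{pmatrix}1&0\\Ml&1\end{pmatrix}\begin{pmatrix}1&M\\0&1\end{pmatrix}
    =\begin{pmatrix}1&M\\Ml&p\end{pmatrix},
    \qquad\text{and}\qquad
    \gamma\Bigl(-\frac1\tau\Bigr)=\frac Mp-\frac1{p^2(\tau-Ml/p)}.
  \end{equation*}
  Taking $\tau=Ml/p-1/\tau_\eps$, we obtain
  \begin{equation*}
    \frac{\tilde f(M/p+\tau_\eps/p^2)}{\tilde f(\tau_\eps)}
    =\frac{g(Ml/p-1/\tau_\eps)}{g(-1/\tau_\eps)}\longrightarrow\e(jl/p)\qquad(\eps\to0).
  \end{equation*}
  By \eqref{eq:ratio}, $S\Delta=\e(jl/p)$.
  Thus $S\neq0$ and $\Delta=\e(jl/p)/S\in H^\times$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{Mizuno}}]\label{thm:main}
  If the Nahm sum $f_{A,b,c,d}$ is modular, then $\xi_{A,d}$ is torsion in $B(F)$.
\end{theorem}
\begin{proof}
  A subgroup of finite index contains a positive power of $\begin{bsmallmatrix}1&0\\1&1\end{bsmallmatrix}$.
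  So we can fix a positive integer $M$, divisible by all $2d_i$, such that $MQ(n)$ has integer coefficients and $\tilde f$ is invariant under $\begin{bsmallmatrix}1&0\\M&1\end{bsmallmatrix}$.
  Let $p\equiv1\bmod M^2$ be a prime.
  With the notation of Proposition \ref{prop:ratio}, define
  \begin{equation*}
    \eta=\sum_{i=1}^N\frac M{d_i}\Bigl(\,\sum_{r=0}^{p-1}[\zeta_i^r\theta_i]-\sum_{r=1}^{p-1}[\zeta_i^r]\Bigr)
    \in\mathbb{Z}[H\setminus\{0,1\}].
  \end{equation*}
  Bilinearity and the identity $\prod_{r=0}^{p-1}(1-\zeta_i^r\theta_i)=1-z_i$ give
  \begin{equation*}
    \partial\sum_{r=0}^{p-1}[\zeta_i^r\theta_i]=\theta_i\wedge(1-z_i)+\zeta_i\wedge D_{\zeta_i}(\theta_i),\qquad
    \partial\sum_{r=1}^{p-1}[\zeta_i^r]=\zeta_i\wedge D_{\zeta_i}(1).
  \end{equation*}
  By \eqref{eq:cycle} and $\zeta_i=\zeta^{d_i}$, it follows that $\partial\eta=M\,(\zeta\wedge\Delta^p)$.
  Proposition \ref{prop:modular} says that $\Delta\in H^\times$, so $\zeta\wedge\Delta^p=\zeta^p\wedge\Delta=0$ in $\wedge^2H^\times$.
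  Hence $\eta$ defines an element of $B(H)$.

  Let $\sigma\colon H\to\mathbb{C}$ be any embedding.
  Applying \eqref{eq:distribution} to $x=\sigma\theta_i$ and to $x=1$, we find that $\mathcal{D}(\sigma(M\xi_{A,d}-p\eta))=0$.
  By Theorem \ref{thm:K3}\,(\ref{item:borel}), we have $M\xi_{A,d}=p\eta$ in $\overline B(H)$.
  By Lemma \ref{lem:descent}, $M\xi_{A,d}$ is divisible by $p$ in $\overline B(F)$.
  There are infinitely many primes $p\equiv1\bmod M^2$, and $\overline B(F)$ is a free abelian group of finite rank.
  Therefore $M\xi_{A,d}=0$ in $\overline B(F)$.
\end{proof}

\begin{remark}
  The proof uses modularity only through the equation $\tilde f(\tau/(M\tau+1))=\tilde f(\tau)$ for one integer $M\geq1$.
  The conclusion of Theorem \ref{thm:main} therefore holds under this hypothesis alone.
\end{remark}

\end{document}
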